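\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\tHam}{\widetilde{\mathrm{Ham}}}
\newcommand{\Flux}{\mathrm{Flux}}
\newcommand{\Vol}{\mathrm{Vol}}
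\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Commuting symplectomorphisms and fibrations]{Commuting symplectomorphisms, the flux homomorphism and fibrations over tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that commuting symplectomorphisms whose fluxes have non-zero symplectic pairing force the underlying manifold to fiber. On a closed symplectically aspherical manifold, one such pair in the universal cover of the symplectomorphism group yields an epimorphism from the fundamental group onto $\ZZ^2$ with finitely generated kernel. The corresponding covering space is homologically finite, and in dimension four the manifold is homotopy equivalent to a surface bundle over the torus. On an arbitrary closed symplectic manifold, if the flux homomorphism splits as a homomorphism of abstract groups, then every class outside the radical of the pairing is represented by a closed one-form without zeros. We also obtain a sharp lower bound for the Hofer norm of a commutator, which carries the metric content of Rousseau's formula over to closed manifolds. For K\"ahler surfaces, we decide completely when such pairs exist and when the flux homomorphism splits.
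\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation of our results: lifting through the flux homomorphism}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$, and let $\GG$ be the universal cover of $\Symp_0(M,\omega)$. The flux homomorphism gives an exact sequence
\[
1\longrightarrow \tHam(M,\omega)\longrightarrow \GG\xrightarrow{\ \Flux\ }\HH^1(M;\RR)\longrightarrow 1 .
\]
We say that $\Flux$ \emph{splits over} a subgroup $L$ of $\HH^1(M;\RR)$ if there is a homomorphism $L\to\GG$ whose composition with $\Flux$ is the inclusion. No continuity is required. The space $\HH^1(M;\RR)$ carries the \emph{symplectic pairing}
\[
\bb_\omega(a,b)=\int_M a\smile b\smile[\omega]^{n-1},
\]
and we call $a$ and $b$ \emph{orthogonal} if $\bb_\omega(a,b)=0$.

On an open manifold, Rousseau \cite{Rou} proved that the Calabi invariant of $[f,g]$ equals $n\,\bb_\omega(\Flux f,\Flux g)$. Commuting elements therefore have orthogonal fluxes. A closed manifold has no Calabi homomorphism, and the translations of a torus show that orthogonality can fail. For surfaces of higher genus, Kawasaki and Kimura \cite{KK} showed that $\Flux$ does not split, and this was strengthened as follows.

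\begin{thm}[Kawasaki--Kimura--Matsushita--Mimura \cite{KKMM}]\label{thm=KKMM}
On a closed surface of genus at least two, commuting elements of $\GG$ have orthogonal fluxes.
\end{thm}

Looking for a counterpart of Rousseau's formula in all dimensions, Kawasaki, Kimura, Maruyama, Matsushita and Mimura \cite{KKMMM} built a bilinear form out of Shelukhin's quasimorphism. It vanishes on the fluxes of commuting elements. They computed it, fully or in part, for products with a surface factor and for blow-ups of tori, and in general it is not a multiple of $\bb_\omega$. Two basic questions remain. Which closed manifolds carry commuting elements with non-orthogonal fluxes? When does $\Flux$ split? The evident source of examples is the following.

\begin{exa}[flat bundles]\label{exa=flat}
Let $\ZZ^{2k}$ act by symplectomorphisms on a closed symplectic manifold $F$, and by translations on $\RR^{2k}$. The quotient $M=(F\times\RR^{2k})/\ZZ^{2k}$ is a symplectic manifold that fibers over $T^{2k}$. The translations of $\RR^{2k}$ act on $M$ and split $\Flux$ over $\HH^1(T^{2k};\RR)$. The pairing $\bb_\omega$ is non-degenerate on this subspace.
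\end{exa}

Our main results say that, topologically, every example resembles this one. From this point of view, Theorem~\ref{thm=KKMM} reflects the fact that a surface of higher genus does not fiber over a torus.

\subsection{Main result~1: one commuting pair forces a homological fibration over $T^2$}

We call $(M,\omega)$ \emph{symplectically aspherical} if $[\omega]$ vanishes on $\pi_2(M)$. Put $\pi=\pi_1(M)$, and let $\tM$ be the universal cover. A non-zero class $\eta\in\HH^1(M;\RR)$ is \emph{Novikov-acyclic} if $C_*(\tM)$ becomes acyclic over the Novikov completion of $\ZZ\pi$ in the direction $\eta$ (Subsection~\ref{subsec=Novikov}).

\begin{mthm}[fibering from a commuting pair]\label{mthm=pair}
Let $(M,\omega)$ be closed and symplectically aspherical. Let $f,g\in\GG$ be commuting elements whose fluxes are not orthogonal, and let $V$ be the plane spanned by these fluxes. Then the following hold.
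\begin{enumerate}
\item An open cone containing $V\setminus\{0\}$ consists of Novikov-acyclic classes.
\item Let $V'$ be a rational plane sufficiently close to $V$, and let $N$ be the kernel of the associated epimorphism $\pi\to\ZZ^2$. Then $N$ is finitely generated, and $C_*(\tM)$ is chain homotopy equivalent over $\ZZ N$ to a finite complex of finitely generated projective modules.
\item If $\dim M=4$, then $M$ is homotopy equivalent to a surface bundle over $T^2$.
\end{enumerate}
\end{mthm}

The finiteness in (2) is what one would get from a fiber bundle $M\to T^2$, with $N$ the fundamental group of the fiber. The case $n=1$ is Theorem~\ref{thm=KKMM}.

\subsection{Main result~2: a splitting forces smooth fibrations}

The second theorem holds for every closed symplectic manifold. We call a class \emph{nonsingular} if it is represented by a closed one-form without zeros. By Tischler \cite{Tis}, a manifold with a nonsingular class fibers smoothly over the circle.

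\begin{mthm}[fibering from a splitting]\label{mthm=split}
Let $(M,\omega)$ be closed, and let $V$ be a linear subspace of $\HH^1(M;\RR)$. Assume that $\Flux$ splits over $V$. More generally, assume that $V\subset\Flux(P)$ for a subgroup $P\leqslant\GG$ with countable commutator subgroup. Then the following hold.
\begin{enumerate}
\item Every $a\in V$ with $\bb_\omega(a,V)\ne0$ is nonsingular.
\item If $V$ is rational and $\bb_\omega|_V$ is non-degenerate, then the free abelian covering of $M$ associated with $V$ is finitely dominated.
\item If $\dim M=4$, $V$ is rational and $\bb_\omega|_V\ne0$, then $M$ is diffeomorphic to a surface bundle over $T^2$.
\end{enumerate}
\end{mthm}

The group $\pi_1(\Symp_0(M,\omega))$ is countable. Hence the general hypothesis holds for the preimage in $\GG$ of any abelian subgroup of $\Symp_0(M,\omega)$ that realizes all fluxes in $V$. In particular, Theorem~\ref{mthm=split} also applies to sections of the descended flux homomorphism on $\Symp_0(M,\omega)$. For a splitting by commuting flows, (1) is elementary. The point is that the splitting is only assumed to be algebraic.

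\subsection{Main result~3: Rousseau's inequality on closed manifolds}

Write $\|\cdot\|$ for Hofer's pseudonorm on $\tHam(M,\omega)$, and set
\[
\cc(a,b)=\frac{n\,\bb_\omega(a,b)}{\Vol(M)},\qquad \Vol(M)=\int_M\omega^n .
\]
On an open manifold of finite volume, Rousseau's formula gives $\|[f,g]\|\ge|\cc(\Flux f,\Flux g)|$. We call $a\in\HH^1(M;\RR)$ \emph{Betti-acyclic} if all Novikov Betti numbers of its pullback to every finite covering of $M$ vanish. If $\chi(M)\neq0$, no class is Betti-acyclic.

\begin{mthm}[Hofer norm of a commutator]\label{mthm=Hofer}
Let $(M,\omega)$ be closed, and let $f,g\in\GG$ have fluxes $a,b$. If $a$ is not Betti-acyclic, then
\[
\|[f,g]\|\ \ge\ \frac{n\,|\bb_\omega(a,b)|}{\Vol(M)} .
\]
In particular, if $f$ and $g$ commute and $\bb_\omega(a,b)\ne0$, then every non-zero element of $\ZZ a+\ZZ b$ is Betti-acyclic.
\end{mthm}

The constant is optimal (Remark~\ref{rem=sharp}).

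\subsection{Main result~4: the complete answer for K\"ahler surfaces}

\begin{mthm}[K\"ahler surfaces]\label{mthm=Kahler}
Let $(M,\omega)$ be a closed K\"ahler manifold of complex dimension two with $b_1(M)>0$.
\begin{enumerate}
\item The group $\GG$ contains commuting elements with non-orthogonal fluxes if and only if $M$ has a holomorphic one-form without zeros.
\item The following are equivalent: $\Flux$ splits over $\HH^1(M;\ZZ)$; $\Flux$ splits continuously over $\HH^1(M;\RR)$; the Albanese map of $M$ is a submersion.
\end{enumerate}
\end{mthm}

\subsection{Strategy of the proofs}

We use no quasimorphisms. All the proofs rest on one observation. Two commuting elements define a flat symplectic connection over $T^2$, but its multivalued Hamiltonians have the constant curvature $\cc(\Flux f,\Flux g)$.

For Theorem~\ref{mthm=pair}, we pull this connection back to a long cylinder, cap the cylinder off, and study holomorphic sections. The curvature forces the two poles of every section far apart in $\tM$, and this contracts the Novikov complex. For Theorem~\ref{mthm=split}, the same constant translates the action spectrum of $f$ into itself, whereas the spectrum has measure zero. For Theorem~\ref{mthm=Hofer}, we turn the constant into a displacement on $M\times T^2$ and apply a known fixed point theorem.

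Several ideas are borrowed. Deforming the constant spheres by an inhomogeneous term is due to Gromov \cite{Gro}. The use of suspensions and of the curvature of Hamiltonian connections to study the Hofer norm and commutators comes from Polterovich \cite{Pol} and Entov \cite{Ent}. The link between symplectic displacement and Novikov homology goes back to Sikorav \cite{Sik}. It was developed by L\^e and Ono \cite{LO,Ono,Le}, by Damian \cite{Dam}, and, for the fundamental group and small flux, by Barraud and Gadbled \cite{BG}. Our fluxes cannot be made small, and we must handle all directions of a plane at once. Proposition~\ref{prop=estimate} deals with both difficulties.

Three points are left open. We do not prove Theorem~\ref{mthm=pair} without asphericity. We do not show that a splitting makes $M$ symplectomorphic to a flat bundle. Finally, if $f$ and $g$ commute only in $\Symp_0(M,\omega)$, our results on commuting pairs apply, after passing to a power of $f$, only when the loop $[f,g]$ has finite order.

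\subsection{Notation and conventions}

\begin{enumerate}
\item Manifolds are connected, and $[f,g]=fgf^{-1}g^{-1}$. The image of $f\in\GG$ in $\Symp_0(M,\omega)$ is written $\bar f$.
\item A closed one-form $\alpha$ defines a vector field $X_\alpha$ by $\iota_{X_\alpha}\omega=\alpha$. An isotopy with velocity $X_{\alpha_t}$ is \emph{generated by} $\alpha_t$, and its flux is $\int_0^1[\alpha_t]\,dt$. A Hamiltonian $K_t$ stands for $dK_t$.
\item Means over $M$ are taken with respect to $\omega^n/\Vol(M)$, and $\osc K=\max K-\min K$. The pseudonorm $\|h\|$ is the infimum of $\int_0^1\osc K_t\,dt$ over all Hamiltonians generating an isotopy in the class $h$.
\item Forms and functions on $M$ keep their names when pulled back to $\tM$ or to a product.
\end{enumerate}

\section{Applications and organization of the present paper}

\subsection{Applications to commuting symplectomorphisms}

\begin{cor}[orthogonality of fluxes]\label{cor=orth}
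Commuting elements of $\GG$ have orthogonal fluxes in each of the following cases.
\begin{enumerate}
\item $\chi(M)\ne0$, or $M$ is a one-point blow-up of a closed symplectic manifold of dimension at least four.
\item $M$ is symplectically aspherical, and $\pi_1(M)$ has no epimorphism onto $\ZZ^2$ with finitely generated kernel.
\item $M$ is a symplectically aspherical four-manifold that is not homotopy equivalent to a surface bundle over $T^2$.
\end{enumerate}
\end{cor}

When $M$ does fiber, Theorem~\ref{mthm=pair} still restricts the position of the fluxes.

\begin{cor}[fibered cones]\label{cor=Thurston}
Let $Y$ be a closed aspherical three-manifold, and let $\omega$ be a symplectic form on $Y\times S^1$. Let $V$ be the plane spanned by the non-orthogonal fluxes of two commuting elements of $\GG$. Then every non-zero class in $V\cap\HH^1(Y;\RR)$ lies in an open fibered cone of the Thurston norm.
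\end{cor}

\subsection{Applications to the splitting problem}

\begin{cor}[K\"ahler manifolds]\label{cor=Kahler}
Let $(M,\omega)$ be a closed K\"ahler manifold with $b_1(M)>0$. Let $\overline M$ be its maximal free abelian covering, which is the homotopy fiber of the Albanese map.
\begin{enumerate}
\item If $\Flux$ splits over $\HH^1(M;\ZZ)$, then $\HH_*(\overline M;\QQ)$ is finite-dimensional.
\item If $\Flux$ splits over $\HH^1(M;\RR)$, then every non-zero class is nonsingular and $\overline M$ is finitely dominated. In particular, the commutator subgroup of $\pi_1(M)$ is finitely presented.
\end{enumerate}
\end{cor}

\subsection{Organization of the present paper}

Section~\ref{sec=prelim} collects the results that we quote. Theorem~\ref{mthm=pair} is proved in Section~\ref{sec=pair}. Section~\ref{sec=susp} contains a suspension construction, from which we derive Theorem~\ref{mthm=split} in Section~\ref{sec=split} and Theorem~\ref{mthm=Hofer} in Section~\ref{sec=Hofer}. In Section~\ref{sec=Kahler} we prove Theorem~\ref{mthm=Kahler} and the three corollaries.

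\section{Preliminaries}\label{sec=prelim}

\subsection{Symplectic geometry}

For closed one-forms $\alpha,\beta$ we have $\omega(X_\alpha,X_\beta)\,\omega^n=\alpha(X_\beta)\,\omega^n=n\,\alpha\wedge\beta\wedge\omega^{n-1}$. Therefore
\begin{equation}\label{eq=mean}
\text{the mean of }\ \omega(X_\alpha,X_\beta)=-\beta(X_\alpha)\ \text{ equals }\ \cc([\alpha],[\beta]).
\end{equation}

We use the following standard facts; see \cite{Ban} and \cite[Chapters 3 and 10]{MS1}. The natural map $\tHam(M,\omega)\to\GG$ is injective, and its image is the kernel of $\Flux$. Smooth families in $\Ham(M,\omega)$ are generated by smooth Hamiltonians. The group $\GG$ is second countable.

A fixed point $x$ of $\bar f$ is a \emph{contractible fixed point of $f\in\GG$} if its trajectory under an isotopy in the class $f$ is a contractible loop. A Weinstein neighborhood of the diagonal gives the next statement.

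\begin{prop}[generating forms]\label{prop=Weinstein}
There is a neighborhood $U$ of the identity in $\GG$ with the following property. For each $f\in U$, the class $\Flux f$ is represented by a closed one-form whose zeros are exactly the fixed points of $\bar f$, and all these fixed points are contractible.
\end{prop}

\subsection{Novikov homology}\label{subsec=Novikov}

Regard $\eta\in\HH^1(M;\RR)$ as a homomorphism $\pi\to\RR$. The ring $\widehat{\ZZ\pi}_\eta$ consists of the formal sums $\sum n_\gamma\gamma$ that have, for each $r$, only finitely many non-zero terms with $\eta(\gamma)\le r$. The class $\eta$ is Novikov-acyclic if $\widehat{\ZZ\pi}_\eta\otimes_{\ZZ\pi}C_*(\tM)$ is acyclic.

\begin{thm}[Sch\"utz \cite{Sch}; compare \cite{BR}]\label{thm=Schutz}
Let $V$ be a rational subspace of $\HH^1(M;\RR)$, and let $N\leqslant\pi$ be the common kernel of its elements.
\begin{enumerate}
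\item If every non-zero class in $V$ is Novikov-acyclic, then $C_*(\tM)$ is chain homotopy equivalent over $\ZZ N$ to a finite complex of finitely generated projective modules. In particular, $N$ is finitely generated.
\item If every non-zero class in $V$ is nonsingular, then $\tM/N$ is finitely dominated.
\end{enumerate}
\end{thm}

The \emph{Novikov Betti number} $b_i(M;a)$ is the rank of the $i$-th rational Novikov homology of $a$. Equivalently, it is the dimension of the $i$-th cohomology of $(\Omega^*(M),d+t\alpha\wedge)$ for generic $t\in\RR$, where $[\alpha]=a$; see \cite{Far}. These numbers satisfy the K\"unneth formula, and their alternating sum is $\chi(M)$. Nonsingular classes are Betti-acyclic.

The next theorem extends results of L\^e--Ono \cite{LO} and Ono \cite{Ono}. It is used only for Theorem~\ref{mthm=Hofer} and its consequences.

\begin{thm}[{L\^e \cite[Main Theorem]{Le}}]\label{thm=Le}
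Consider a symplectic isotopy with flux $\xi$ on a closed symplectic manifold $W$. If all fixed points of its time-one map are non-degenerate, then their number is at least $\sum_i b_i(W;\xi)$.
\end{thm}

\section{Holomorphic spheres and the proof of Theorem~\ref{mthm=pair}}\label{sec=pair}

In this section $M$ is symplectically aspherical, and $f,g$ are commuting elements with fluxes $a,b$ such that $\cc(a,b)\ne0$. Fix an $\omega$-compatible almost complex structure $J$ and the associated metric. We write $\|\theta\|_\infty$ for the supremum norm of a one-form.

\subsection{A flat connection over the torus}

Define $\ell\colon\RR^2\to V$ by $\ell(z)=z_1a+z_2b$. Choose closed one-forms $\alpha_e$ representing $\ell(e)$ and depending linearly on $e\in\RR^2$. Put $T^2=\RR^2/\ZZ^2$.

\begin{lem}[constant curvature]\label{lem=flat}
There are smooth functions $H(e)$ on $T^2\times M$, linear in $e\in\RR^2$, such that the vector fields $X(e)$ on $M$ defined by $\iota_{X(e)}\omega=\alpha_e+d_MH(e)$ satisfy
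\begin{equation}\label{eq=curv}
\partial_{e'}H(e)-\partial_eH(e')+\omega(X(e),X(e'))=\cc(\ell(e),\ell(e'))
\end{equation}
for all $e,e'$. Here $\partial_e$ and $\partial_{e'}$ are derivatives along $T^2$.
\end{lem}

\begin{proof}
The group $\langle f,g\rangle\cong\ZZ^2$ acts on $\Flux^{-1}(V)$ by right multiplication. The quotient is a fiber bundle over $V/\ell(\ZZ^2)$ with simply connected fiber $\tHam(M,\omega)$. It therefore has a smooth section, which one builds near the vertex, then near the edges, and then on the square. This gives a smooth map $\Phi\colon\RR^2\to\GG$ with
\[
\Flux\Phi(z)=\ell(z),\qquad \Phi(z+m)=\Phi(z)f^{m_1}g^{m_2}\quad(m\in\ZZ^2).
\]
The vector field $X(e)=(\partial_e\bar\Phi)\circ\bar\Phi^{-1}$ is $\ZZ^2$-periodic in $z$, and $[\iota_{X(e)}\omega]=\ell(e)$. Define $H(e)$ by the equation in the statement and by requiring mean zero on $M$.

Equality of mixed partial derivatives gives $\partial_{e'}X(e)-\partial_eX(e')=[X(e),X(e')]$. For symplectic vector fields we have $\iota_{[X,Y]}\omega=-d\,\omega(X,Y)$. Hence the left-hand side of \eqref{eq=curv} is constant on $M$. It equals its mean, which is given by \eqref{eq=mean}.
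\end{proof}

\subsection{Moving the diagonal}

Let $Q=(\tM\times\tM)/\pi$, and let $[\Delta]\in\HH_{2n}(Q;\ZZ)$ be the class of the diagonal $M\subset Q$. A closed one-form $\theta$ on $M$, with primitive $\Theta$ on $\tM$, defines a function
\[
D_\theta\colon Q\to\RR,\qquad D_\theta[x,y]=\Theta(y)-\Theta(x).
\]

\begin{lem}[criterion for acyclicity]\label{lem=diag}
Suppose that for every $r$ the class $[\Delta]$ lies in the image of $\HH_{2n}(\{D_\theta>r\};\ZZ)$. Then $[\theta]$ is Novikov-acyclic.
\end{lem}

\begin{proof}
Triangulate $M$, and let $C$ be the simplicial chain complex of $\tM$. Give $Q$ the cells $\sigma^*\times\sigma'$, where $\sigma,\sigma'$ are simplices of $\tM$ and $\sigma^*$ is the dual cell of $\sigma$. To such a cell we associate the $\ZZ\pi$-linear map that sends $\sigma$ to $\sigma'$ and kills the simplices outside the orbit of $\sigma$. This identifies the cellular chain complex of $Q$ with $\mathrm{Hom}_{\ZZ\pi}(C,C)$, shifted by $2n$. Thus $\HH_{2n}(Q;\ZZ)$ is the group of chain homotopy classes of chain maps $C\to C$. By Poincar\'e duality, $[\Delta]$ corresponds to the identity.

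The oscillation of $D_\theta$ on closed cells is uniformly bounded. By hypothesis, $[\Delta]$ is therefore represented by cellular cycles supported where $D_\theta$ is as large as we wish. Fix one lift of each simplex of $M$ as a basis of $C$. For basis elements $\sigma,\sigma'$, the function $D_\theta$ equals $[\theta](\gamma)+O(1)$ on $\sigma^*\times\gamma\sigma'$. So the identity of $C$ is homotopic to a chain map $\tau$ whose matrix involves only elements $\gamma$ with $[\theta](\gamma)>0$.

Over $\widehat{\ZZ\pi}_{[\theta]}$, the null-homotopic map $1-\tau$ has the inverse $\sum_j\tau^j$. The completed complex is therefore contractible.
\end{proof}

Fix two points $\pm\infty$ of $S^2$. A map $u\colon S^2\to M$ lifts to a map $\tilde u\colon S^2\to\tM$, and we set $\ev(u)=[\tilde u(-\infty),\tilde u(+\infty)]\in Q$. For a smooth section $\nu$ of $\Lambda^{0,1}T^*S^2\otimes_J TM$ over $S^2\times M$, let $\mathcal M_\nu$ be the set of null-homotopic solutions of $\bar\partial_Ju=\nu(z,u(z))$.

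\begin{lem}[Gromov's argument]\label{lem=Gromov}
For every open set $O\subset Q$ containing $\ev(\mathcal M_\nu)$, the class $[\Delta]$ lies in the image of $\HH_{2n}(O;\ZZ)$.
\end{lem}

\begin{proof}
We use the standard Fredholm and compactness theory of \cite{Gro} and \cite{MS2}. Since $\int u^*\omega=0$, the Dirichlet energy of $u$ is a constant multiple of $\int|\bar\partial_Ju|^2$. It is thus bounded in terms of $\sup|\nu|$. There are no non-constant $J$-holomorphic spheres, so the space of solutions is compact as $\nu$ ranges over a compact set.

In particular, $\ev(\mathcal M_{\nu'})\subset O$ for $\nu'$ close to $\nu$. For generic $\nu'$, the space $\mathcal M_{\nu'}$ is a closed oriented $2n$-manifold. The space $\mathcal M_0$ consists of the constant maps. These are regular, and $\ev$ maps them onto the diagonal. A generic path from $0$ to $\nu'$ gives a compact oriented cobordism between $\mathcal M_0$ and $\mathcal M_{\nu'}$, over which $\ev$ extends.
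\end{proof}

\subsection{The main estimate}

Let $e\in\RR^2$ be a unit vector such that $Le\in\ZZ^2$ for some $L>0$. Let $e'$ be the unit vector perpendicular to $e$ for which
\[
\kappa:=\cc(\ell(e),\ell(e'))=|\cc(a,b)|>0 .
\]
Map the cylinder $Z=\RR\times\RR/L\ZZ$ to $T^2$ by $(s,t)\mapsto se'+te$. Let $X,Y,F,G$ be the pullbacks of $X(e),X(e'),H(e),H(e')$. Then \eqref{eq=curv} reads
\begin{equation}\label{eq=curv2}
\partial_sF-\partial_tG+\omega(X,Y)=\kappa .
\end{equation}

For $\Lambda\ge1$, choose a smooth function $\rho\colon\RR\to[0,1]$ that vanishes outside $[-1,\Lambda+1]$, equals $1$ on $[0,\Lambda]$, and is monotone on the two remaining intervals. Identify $S^2$ with $Z\cup\{\pm\infty\}$, and consider the equation
\begin{equation}\label{eq=Floer}
\partial_su-\rho(s)Y+J\bigl(\partial_tu-\rho(s)X\bigr)=0
\end{equation}
for maps $u\colon S^2\to M$. It has the form $\bar\partial_Ju=\nu(z,u(z))$.

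\begin{prop}[the poles are pushed apart]\label{prop=estimate}
There is $\delta>0$, independent of $e$, with the following property. For each $e$ as above there is a constant $C$ such that
\[
D_{\alpha_e+\theta}(\ev(u))\ \ge\ \frac{\kappa}{2}\,\Lambda-C
\]
for every $\Lambda\geq1$, every solution $u$ of \eqref{eq=Floer}, and every closed one-form $\theta$ with $\|\theta\|_\infty\le\delta$.
\end{prop}

\begin{proof}
Constants denoted by $C$ may depend on $e$ and $L$, but not on $\Lambda$, $u$ or $\theta$. Let $C_0$ be the maximum of $|X(e'')|$ over $T^2\times M$ and all unit vectors $e''$. It does not depend on $e$. Put
\[
E=\int_Z|\partial_su-\rho Y|^2\,ds\,dt .
\]
For an arbitrary closed one-form $\theta$ with primitive $\Theta$ on $\tM$, put $\bar\Theta(s)=\frac1L\int_0^L\Theta(\tilde u(s,t))\,dt$. By the Cauchy--Schwarz inequality, for $s_0<s_1$,
\begin{equation}\label{eq=CS}
|\bar\Theta(s_1)-\bar\Theta(s_0)|\le\|\theta\|_\infty\Bigl(\sqrt{(s_1-s_0)E/L}+C_0(s_1-s_0)\Bigr).
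\end{equation}

\emph{Step 1: the two ends.} We claim that for every $\varepsilon>0$ there is a constant $C_\varepsilon$ with
\begin{equation}\label{eq=ends}
\bigl|D_\theta(\ev(u))-\bigl(\bar\Theta(\Lambda)-\bar\Theta(0)\bigr)\bigr|\le\|\theta\|_\infty(\varepsilon E+C_\varepsilon).
\end{equation}
On $\{s\le-1\}$ the map $u$ is $J$-holomorphic, so $|\partial_su|=|\partial_tu|$ there. The function $w(s)=\int_0^L|\partial_su|^2dt$ tends to $0$ as $s\to-\infty$. Fix $K>0$, and let $s_0$ be the largest $s\le-1$ with $w(s)\le K$. For $s_0<s\le-1$ we have
\[
|\bar\Theta'(s)|\le\|\theta\|_\infty\sqrt{w(s)/L}\le\|\theta\|_\infty\,\frac{w(s)}{\sqrt{KL}} .
\]
Hence $|\bar\Theta(-1)-\bar\Theta(s_0)|\le\|\theta\|_\infty E/\sqrt{KL}$.

The loop $\tilde u(s_0,\cdot)$ has length at most $\sqrt{KL}$. After a deck transformation, it lies in a compact subset of $\tM$ that depends only on $KL$. The form $\omega$ is exact on $\tM$. By Stokes' theorem, the area of the holomorphic disc $\tilde u|_{\{s\le s_0\}}$ is therefore bounded in terms of $KL$. By the monotonicity lemma for holomorphic curves, so is its diameter. Thus $|\Theta(\tilde u(-\infty))-\bar\Theta(s_0)|\le\|\theta\|_\infty C_K$.

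The end $\{s\ge\Lambda+1\}$ is treated in the same way. On $[-1,0]$ and $[\Lambda,\Lambda+1]$ we use \eqref{eq=CS}. Taking $K$ large gives \eqref{eq=ends}.

\emph{Step 2: the energy identity.} By \eqref{eq=Floer},
\begin{align*}
|\partial_su-\rho Y|^2&=\omega(\partial_su-\rho Y,\partial_tu-\rho X)\\
&=\omega(\partial_su,\partial_tu)+\rho\,\omega(X,\partial_su)-\rho\,\omega(Y,\partial_tu)-\rho^2\omega(X,Y).
\end{align*}
Let $A$ and $B$ be primitives of $\alpha_e$ and $\alpha_{e'}$ on $\tM$. Then
\begin{align*}
\omega(X,\partial_su)&=\partial_s\bigl((A+F)(\tilde u)\bigr)-(\partial_sF)(u),\\
\omega(Y,\partial_tu)&=\partial_t\bigl((B+G)(\tilde u)\bigr)-(\partial_tG)(u).
\end{align*}
We integrate over $Z$, using $\int u^*\omega=0$, the fact that each $\tilde u(s,\cdot)$ is a closed loop, and \eqref{eq=curv2}. The result is
\[
E=-\int_Z\rho'\,(A+F)(\tilde u)-\kappa\int_Z\rho+\int_Z(\rho-\rho^2)\,\omega(X,Y).
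\]
The functions $\rho'$ and $\rho-\rho^2$ are supported in two intervals of length one, and $\rho'$ has constant sign and integral $\pm1$ on each. By \eqref{eq=CS} we obtain
\[
E+\kappa L\Lambda\le L\bigl(\bar A(\Lambda)-\bar A(0)\bigr)+C\bigl(1+\sqrt E\bigr).
\]
Combining this with \eqref{eq=ends} for a sufficiently small $\varepsilon$, we get
\begin{equation}\label{eq=lower}
D_{\alpha_e}(\ev(u))\ge\frac{E}{2L}+\kappa\Lambda-C .
\end{equation}

\emph{Step 3: the other directions.} Apply \eqref{eq=CS} on $[0,\Lambda]$, and \eqref{eq=ends} with $\varepsilon=1/(2L)$. Since $\sqrt{\Lambda E/L}\le\Lambda/2+E/(2L)$, we have
\[
|D_\theta(\ev(u))|\le\|\theta\|_\infty\Bigl(\frac EL+(C_0+1)\Lambda+C\Bigr).
\]
Together with \eqref{eq=lower}, this proves the proposition with $\delta=\min\{1/4,\ \kappa/(2C_0+2)\}$. Neither $\kappa$ nor $C_0$ depends on $e$.
\end{proof}

\subsection{Proof of Theorem~\ref{mthm=pair}}

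\begin{proof}[Proofs of \textup{(1)} and \textup{(2)}]
Let $e$ be a unit vector of rational slope, and let $\theta$ be closed with $\|\theta\|_\infty<\delta$. Given $r$, Proposition~\ref{prop=estimate} shows that for large $\Lambda$ all solutions of \eqref{eq=Floer} are mapped by $\ev$ into $\{D_{\alpha_e+\theta}>r\}$. By Lemmas~\ref{lem=Gromov} and \ref{lem=diag}, the class $\ell(e)+[\theta]$ is Novikov-acyclic.

The positive multiples of these classes form an open cone. It contains $V\setminus\{0\}$, because vectors of rational slope are dense in the unit circle and $\delta$ is uniform. This proves (1). By compactness of the circle, the cone also contains $V'\setminus\{0\}$ for every plane $V'$ near $V$. Now (2) follows from Theorem~\ref{thm=Schutz}~(1).
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
Let $N$ be as in (2), and put $\overline M=\tM/N$. The class $[\omega]$ is pulled back from $\HH^2(\pi;\RR)$ and has non-zero square. Hence $\HH^4(\pi;\RR)\neq0$, and $N$ is infinite.

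By (2), the cohomology of $\overline M$ commutes with direct sums of coefficient modules. So $\HH^q(\overline M;\ZZ\pi)$ is the $\ZZ^2$-module induced from $\HH^q(\overline M;\ZZ N)$. The cohomology of $\ZZ^2$ with coefficients in an induced module is concentrated in degree two. The spectral sequence of the covering $\overline M\to M$ and Poincar\'e duality then give
\[
\HH^q(\overline M;\ZZ N)\cong\HH^{q+2}(M;\ZZ\pi)\cong\HH_{2-q}(\tM;\ZZ)\qquad(q\in\ZZ).
\]
The left-hand side vanishes for $q\le0$, since $N$ is infinite. Hence $\tM$ is contractible.

It follows that $N$ is of type $FP$, and that $\HH^*(N;\ZZ N)$ is $\ZZ$, concentrated in degree two. Thus $N$ is a two-dimensional Poincar\'e duality group, and so it is the fundamental group of a closed aspherical surface \cite{Eck}. Every extension of $\ZZ^2$ by such a group is the fundamental group of a surface bundle over $T^2$ \cite[Chapter 5]{Hil}. This bundle and $M$ are both aspherical, so they are homotopy equivalent.
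\end{proof}

\section{Suspension of a commutator}\label{sec=susp}

From now on $(M,\omega)$ is an arbitrary closed symplectic manifold. Let $f,g\in\GG$ have fluxes $a,b$. We make the following choices.
\begin{itemize}
\item A closed one-form $\alpha$ representing $a$, and functions $H_t$ of mean zero such that $\alpha+dH_t$ generates an isotopy $\{f_t\}$ in the class $f$. These exist because $\ker\Flux=\tHam(M,\omega)$.
\item An isotopy $\{g_s\}$ in the class $g$, generated by $\beta_s$.
\item A Hamiltonian isotopy $\{h_s\}$ in the class $g^{-1}fgf^{-1}=g^{-1}[f,g]g$, generated by $K_s$.
\end{itemize}
After reparametrizing, we assume that $\beta_s$ and $K_s$ vanish for $s$ near $0$ and $1$. We may then regard $s$ as a point of $\RR/\ZZ$.

For $R>0$, equip $W_R=M\times\RR/\ZZ\times\RR/R\ZZ$, with coordinates $(x,s,p)$, with the form
\[
\omega_W=\omega+(\beta_s+dp)\wedge ds .
\]
It is closed, and $\omega_W^{n+1}=(n+1)\,\omega^n\wedge dp\wedge ds$. So it is symplectic.

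\begin{prop}[suspension]\label{prop=susp}
There is a smooth function $H_{t,s}(x)$ on $[0,1]\times\RR/\ZZ\times M$ with $H_{t,0}=H_t$ and with the following properties. For fixed $s$, let $X_{t,s}$ and $\{f_{t,s}\}_t$ be the vector field and the isotopy generated by $\alpha+d_MH_{t,s}$. Put
\[
\psi(x,s)=\int_0^1\bigl(\partial_sH_{t,s}-\beta_s(X_{t,s})\bigr)(f_{t,s}(x))\,dt .
\]
\begin{enumerate}
\item $f_{1,s}=g_sh_s\bar fg_s^{-1}$ for $s\in[0,1]$.
\item The mean of $\psi$ over $M\times\RR/\ZZ$ is $\cc(a,b)$.
\item The closed one-forms $\alpha+d_WH_{t,s}$ generate an isotopy of $W_R$ whose time-one map is $(x,s,p)\mapsto(f_{1,s}(x),s,p+\psi(x,s))$.
\item $\osc\psi(\cdot,s)=\osc K_s$ for every $s$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The path $s\mapsto g_sh_s\bar fg_s^{-1}$ lifts to a path in $\GG$ that starts at $f$ and ends at $g(g^{-1}fgf^{-1})fg^{-1}=f$. Its flux is constantly $a$. Let $\phi^t$ be the flow of $X_\alpha$. Then $k_{1,s}=\phi^{-1}g_sh_s\bar fg_s^{-1}$ is a loop in $\Ham(M,\omega)$ that lifts to a loop in $\GG$. Since $\tHam(M,\omega)\to\GG$ is injective, this loop is contractible in $\Ham(M,\omega)$.

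It therefore extends to a smooth family $k_{t,s}$ in $\Ham(M,\omega)$ with $k_{0,s}=\mathrm{id}$, and with $k_{t,s}=\phi^{-t}f_t$ for $s$ near $0$ and $1$. Set $f_{t,s}=\phi^tk_{t,s}$. This isotopy is generated by $\alpha+d_MH_{t,s}$ for a unique function $H_{t,s}$ of mean zero on $M$.

(2) Each $f_{t,s}$ preserves $\omega^n$, and $\partial_sH_{t,s}$ has mean zero. By \eqref{eq=mean}, the mean of $\psi(\cdot,s)$ is $\cc(a,[\beta_s])$. Now integrate over $s$.

(3) For a vector $X+\dot s\,\partial_s+\dot p\,\partial_p$ with $X$ tangent to $M$, the contraction with $\omega_W$ is
\[
\iota_X\omega+(\beta_s(X)+\dot p)\,ds-\dot s\,(\beta_s+dp).
\]
This equals $\alpha+d_MH_{t,s}+\partial_sH_{t,s}\,ds$ exactly when $\dot s=0$, $X=X_{t,s}$ and $\dot p=\partial_sH_{t,s}-\beta_s(X_{t,s})$.

(4) For $s\in[0,1]$, put $\Psi(x,s,p)=(g_s(x),s,p)$. The vector field $\Psi_*\partial_s=\partial_s+X_{\beta_s}$ lies in the kernel of $\omega+\beta_s\wedge ds$. Hence $\Psi^*\omega_W=\omega+dp\wedge ds$. Conjugating the map in (3) by $\Psi$, we see that
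\[
(x,s,p)\mapsto\bigl(h_s\bar f(x),\,s,\,p+\psi(g_s(x),s)\bigr)
\]
preserves $\omega+dp\wedge ds$. The pullback of this form under this map is
\[
\omega+dp\wedge ds+d_M\bigl(\psi(g_s(\cdot),s)-K_s\circ h_s\bar f\bigr)\wedge ds .
\]
So $\psi(g_s(\cdot),s)-K_s\circ h_s\bar f$ is constant on $M$, which gives (4).
\end{proof}

\section{The action spectrum and the proof of Theorem~\ref{mthm=split}}\label{sec=split}

\subsection{Translating the spectrum}

Keep $f$, $\alpha$ and $H$ as in Section~\ref{sec=susp}, and let $A$ be a primitive of $\alpha$ on $\tM$. For a piecewise smooth loop $\gamma$ in $\tM$ with a spanning disc $w$, put
\[
\mathcal A_H(\gamma,w)=\int w^*\omega+\int_0^1(A+H_t)(\gamma(t))\,dt .
\]
The derivative of $\mathcal A_H$ along a variation $\xi$ of $\gamma$ is $\int_0^1\omega(X_{\alpha+dH_t}-\dot\gamma,\xi)\,dt$. So the critical points are the lifted and capped trajectories of the contractible fixed points of $f$. Let $\Spec\subset\RR$ be the set of critical values. The following lemma is well known in the Hamiltonian case \cite{Schw}, and the proof is the same.

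\begin{lem}\label{lem=Sard}
The set $\Spec$ has Lebesgue measure zero.
\end{lem}

\begin{proof}
Work in a chart around a contractible fixed point $x_0$. For $x$ near $x_0$, the formula $\gamma_x(t)=f_t\bigl(x+t(\bar f^{-1}(x)-x)\bigr)$ defines a contractible loop. It is the trajectory of $x$ whenever $x$ is fixed. Choose lifts and spanning discs $w_x$ depending smoothly on $x$. Every fixed point near $x_0$ is then a critical point of the smooth function $x\mapsto\mathcal A_H(\gamma_x,w_x)$, whose critical values form a null set by Sard's theorem.

Other lifts and discs change the action by periods of $\alpha$ and $\omega$, and these form a countable group. Countably many such charts cover all contractible fixed points.
\end{proof}

\begin{prop}[the centralizer translates the spectrum]\label{prop=shift}
If $g\in\GG$ commutes with $f$, then $\Spec+\cc(\Flux f,\Flux g)\subset\Spec$.
\end{prop}

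\begin{proof}
Apply Proposition~\ref{prop=susp} with $K=0$. By (4) and (2), $\psi$ depends only on $s$, and $\int_0^1\psi\,ds=\cc(\Flux f,\Flux g)$.

Let $(\gamma_0,w_0)$ be a critical point of $\mathcal A_H$ lying over a fixed point $x$. By (1), the point $g_s(x)$ is fixed by $f_{1,s}$. So $t\mapsto f_{t,s}(g_s(x))$ is a smooth family of contractible loops. Extend $(\gamma_0,w_0)$ to a family $(\gamma_s,w_s)$ of lifts and spanning discs of these loops. Each $(\gamma_s,w_s)$ is critical for $\mathcal A_{H_{\cdot,s}}$. Therefore
\[
\frac{d}{ds}\,\mathcal A_{H_{\cdot,s}}(\gamma_s,w_s)=\int_0^1(\partial_sH_{t,s})(\gamma_s(t))\,dt=\psi(s)+\int_{\gamma_s}\beta_s=\psi(s),
\]
where the last equality holds because $\gamma_s$ is a closed loop in $\tM$. Since $H_{t,1}=H_{t,0}=H_t$, integration over $s\in[0,1]$ ends the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{mthm=split}}

\begin{proof}[Proofs of \textup{(1)} and \textup{(2)}]
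Let $U$ be as in Proposition~\ref{prop=Weinstein}, and choose a neighborhood $U_0$ of the identity with $U_0^{-1}U_0\subset U$. Countably many left translates of $U_0$ cover $\GG$. For each $t\in\RR$, choose an element of $P$ with flux $ta$. Two of these uncountably many elements lie in the same translate. Their quotient is an element $f\in P\cap U$ with $\Flux f=\lambda a$ for some $\lambda\ne0$.

The $P$-conjugacy class of $f$ is contained in the countable set $[P,P]f$. Hence the centralizer $Z$ of $f$ in $P$ has countable index. The homomorphism
\[
\varphi\colon P\to\RR,\qquad \varphi(g)=\cc(\lambda a,\Flux g),
\]
is surjective, because $\bb_\omega(a,V)\ne0$. So countably many translates of $\varphi(Z)$ cover $\RR$, and $\varphi(Z)$ is not a null set.

Suppose that $\bar f$ has a fixed point. It is contractible, so $\Spec$ is not empty. By Proposition~\ref{prop=shift}, $\Spec$ contains a translate of $\varphi(Z)$, contrary to Lemma~\ref{lem=Sard}. Thus $\bar f$ has no fixed point. By Proposition~\ref{prop=Weinstein}, the class $\lambda a$ is nonsingular, and hence so is $a$. This proves (1), and (2) follows from Theorem~\ref{thm=Schutz}~(2).
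\end{proof}

\begin{proof}[Proof of \textup{(3)}]
Replace $V$ by a rational plane in $V$ on which $\bb_\omega$ is non-zero. Choose a basis $a,b$ of $V\cap\HH^1(M;\ZZ)$. By (1), the primitive class $a$ is induced by a fibration $M\to S^1$. Its fiber $Y$ is a closed connected oriented three-manifold, and we denote its monodromy by $\phi$.

The restriction of $b$ maps $\pi_1(Y)=\ker a$ onto $\ZZ$, and its kernel is finitely generated by (2). By Stallings' theorem \cite{Sta} and the Poincar\'e conjecture, $b|_Y$ is induced by a fibration $v\colon Y\to\RR/\ZZ$.

The class $b|_Y$ is $\phi$-invariant. On a closed three-manifold, cohomologous closed one-forms without zeros are isotopic (Laudenbach--Blank \cite{LB}). So after an isotopy of $\phi$ we have $\phi^*dv=dv$, that is, $v\circ\phi=v+r$ for some $r\in\RR$. Write $M$ as the quotient of $Y\times\RR$ by $(y,t+1)\sim(\phi(y),t)$. Then $(y,t)\mapsto(t,v(y)+rt)$ descends to a submersion $M\to T^2$, which is a fiber bundle because $M$ is compact.
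\end{proof}

\section{Displacement on $M\times T^2$ and the proof of Theorem~\ref{mthm=Hofer}}\label{sec=Hofer}

\begin{proof}[Proof of Theorem~\textup{\ref{mthm=Hofer}}]
Assume that $\|[f,g]\|<|\cc(a,b)|$. We show that $a$ is Betti-acyclic. We treat the case $\cc(a,b)>0$; the other case is symmetric.

Hofer's pseudonorm is invariant under conjugation by $\GG$. So in Section~\ref{sec=susp} we may choose $K$ with $\int_0^1\osc K_s\,ds<\cc(a,b)$. By Proposition~\ref{prop=susp}~(2) and (4), the continuous function $m(s)=\min_M\psi(\cdot,s)$ has positive integral. Hence there is a smooth function $\sigma$ on $\RR/\ZZ$ with $m+\sigma'>0$ everywhere. Choose $R>\max(\psi+\sigma')$.

Consider the isotopy of $W_R$ generated by $\alpha+d_W(H_{t,s}+\sigma(s))$. Its flux is the pullback of $a$. By the computation in Proposition~\ref{prop=susp}~(3), its time-one map shifts the coordinate $p\in\RR/R\ZZ$ by $\psi+\sigma'\in(0,R)$. So it has no fixed point.

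The same is true of the lifted isotopy on $M'\times T^2$, for every finite covering $q\colon M'\to M$. By Theorem~\ref{thm=Le}, all Novikov Betti numbers of $M'\times T^2$ for the pullback of $a$ vanish. By the K\"unneth formula, their sum is $4\sum_ib_i(M';q^*a)$. Thus $a$ is Betti-acyclic.

For the last assertion, let $(i,j)\neq(0,0)$. The element $f^ig^j$ commutes with $f$ and $g$, and its flux is not orthogonal to both $a$ and $b$. So the first assertion applies to it.
\end{proof}

\begin{rem}[the constant is optimal]\label{rem=sharp}
Let $f$ and $g$ be the time-one flows of $X_\alpha$ and $X_\beta$. The path $s\mapsto[\phi^1_\alpha,\phi^s_\beta]$ is generated, up to composition with symplectomorphisms, by the average of $\omega(X_\alpha,X_\beta)$ along the flow $\phi^{-t}_\alpha$, $0\le t\le1$. Hence $\|[f,g]\|\le\osc\omega(X_\alpha,X_\beta)$.

Now let $\alpha+i\beta$ be a non-zero holomorphic one-form on a Riemann surface of genus at least two. Take $\omega=\alpha\wedge\beta+\varepsilon\omega_0$, where $\omega_0$ is an area form. Then $0\le\omega(X_\alpha,X_\beta)\le1$, while $\cc([\alpha],[\beta])\to1$ as $\varepsilon\to0$.
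\end{rem}

\section{K\"ahler surfaces and proofs of the applications}\label{sec=Kahler}

\subsection{Proof of Theorem~\ref{mthm=Kahler}}

On a K\"ahler manifold, $\bb_\omega$ is non-degenerate by the hard Lefschetz theorem. The next lemma is close to Schreieder's description \cite{Schr} of surfaces carrying a one-form without zeros. For the facts from the classification of surfaces, see \cite{BHPV}.

\begin{lem}\label{lem=surface}
Let $M$ be a closed K\"ahler surface. Let $\theta\ne0$ be a holomorphic one-form such that $a=[\mathrm{Re}\,\theta]$ is Betti-acyclic. Then one of the following holds.
\begin{enumerate}
\item $M$ is a $\mathbb P^1$-bundle over an elliptic curve.
\item $M$ has non-negative Kodaira dimension, and there is a holomorphic vector field $v$ with $\theta(v)=1$.
\end{enumerate}
In both cases $\theta$ has no zeros.
\end{lem}

\begin{proof}
We have $\chi(M)=0$. Suppose that a finite covering of $M$ maps to a curve of genus at least two, surjectively on fundamental groups. Then the pullback of $a$ cannot come from that curve. Indeed, the first twisted cohomology of the curve is non-zero, and it injects into that of the covering.

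If the Kodaira dimension is $-\infty$, then $M$ is birationally ruled over a curve of positive genus. The genus is one by the preceding remark, and $\chi(M)=0$ shows that $M$ is minimal. This is case (1), and $\theta$ is pulled back from the base.

Otherwise $\chi(M)=0$ implies that $M$ is minimal and not of general type. In Kodaira dimension zero, $M$ is a torus or a bielliptic surface. Then $\theta$ is parallel for a flat K\"ahler metric, and we obtain $v$ by duality.

In Kodaira dimension one, $M$ is elliptic, and every singular fiber is a multiple of a smooth curve. The base orbifold is hyperbolic by the canonical bundle formula. A finite Galois covering of this orbifold by a smooth curve $C$ of genus at least two induces an \'etale Galois covering $M'\to M$ with a smooth elliptic fibration $M'\to C$. The pullback of $a$ does not come from $C$. So the pullback of $\theta$ is non-zero, and hence nowhere zero, on every fiber. The vertical vector field $v$ with $\theta(v)=1$ is invariant under the deck group and descends to $M$.
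\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{mthm=Kahler}}]
First let $M$ be a $\mathbb P^1$-bundle over an elliptic curve. We show that all conditions in the theorem hold. The Albanese map is the bundle projection, and non-zero holomorphic one-forms have no zeros. Both oriented $S^2$-bundles over $T^2$ are flat with holonomy in $\mathrm{SO}(3)$. Scaling the fiber and the base in Example~\ref{exa=flat} produces every class that has positive square and is positive on the fiber, and in particular $[\omega]$. Cohomologous symplectic forms on such a bundle are diffeomorphic \cite{LM}. So $\Flux$ splits continuously over $\HH^1(M;\RR)$.

Now assume that $M$ is not of this form. Each condition in the theorem implies that some non-zero class is Betti-acyclic. For the conditions on $\GG$ this follows from Theorem~\ref{mthm=Hofer}, and the other two conditions provide nonsingular classes. By Lemma~\ref{lem=surface}, we may therefore assume that $M$ has non-negative Kodaira dimension.

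The identity component $T$ of the holomorphic automorphism group is then a compact complex torus \cite{Fuj}. Let $\mathfrak t$ be its Lie algebra. Averaging $\omega$ over $T$ gives a cohomologous K\"ahler form, so by Moser's theorem we may assume that $\omega$ is $T$-invariant. We obtain a continuous homomorphism $\exp\colon\mathfrak t\to\GG$. By \eqref{eq=mean}, for $v\ne0$ the number $\cc(\Flux\exp v,\Flux\exp Jv)$ is the mean of $\omega(v,Jv)$, which is positive. In particular, the linear map $\Flux\circ\exp$ is injective.

(1) A commuting pair with non-orthogonal fluxes gives a non-zero Betti-acyclic class, and so a holomorphic one-form without zeros by Lemma~\ref{lem=surface}. Conversely, the real part of such a form has no zeros. The lemma then gives $0\neq v\in\mathfrak t$, and $\exp v,\exp Jv$ is the required pair.

(2) Suppose that $\Flux$ splits over $\HH^1(M;\ZZ)$, or that the Albanese map is a submersion. In either case every non-zero integral class is Betti-acyclic. By Lemma~\ref{lem=surface}, such a class has non-zero pullback under an orbit map $T\to M$. Hence $\HH^1(M;\RR)\to\HH^1(T;\RR)=\mathfrak t^*$ is injective.

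This means that $T$ acts transitively on the Albanese torus, so the equivariant Albanese map is a submersion. It also gives $\dim_\RR\mathfrak t\ge b_1(M)$. So $\Flux\circ\exp$ is an isomorphism, and $\Flux$ splits continuously. The remaining implication is trivial.
\end{proof}

\subsection{Proofs of the applications}

\begin{proof}[Proof of Corollary~\textup{\ref{cor=orth}}]
Cases (2) and (3) follow from Theorem~\ref{mthm=pair}. In case (1) no class is Betti-acyclic, so Theorem~\ref{mthm=Hofer} applies. For a blow-up, this is because the exceptional divisor and a line in it are simply connected and have non-zero intersection number. The line therefore gives a non-zero class in the second homology with any rank one local coefficients.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor=Thurston}}]
Let $0\ne\eta\in V\cap\HH^1(Y;\RR)$. By Theorem~\ref{mthm=pair}~(1), the Novikov complex of $Y\times S^1$ for $\eta$ is contractible. Change coefficients along the projection $\pi_1(Y)\times\ZZ\to\pi_1(Y)$. The result is the sum of two copies of the Novikov complex of $Y$, which is therefore acyclic. The same holds for $-\eta$. By \cite{Sik}, $\eta$ lies in the Bieri--Neumann--Strebel invariant of $\pi_1(Y)$, and this is the union of the open fibered cones \cite{BNS}.
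\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor=Kahler}}]
Part (2) is Theorem~\ref{mthm=split}, since $\bb_\omega$ is non-degenerate. The commutator subgroup has finite index in $\pi_1(\overline M)$, which is finitely presented.

For (1), Theorem~\ref{mthm=Hofer} shows that every non-zero integral class is Betti-acyclic. Let $\mathcal V$ be the set of characters of the deck group of $\overline M$, with values in $\CC^*$, for which the twisted cohomology of $M$ is non-zero. It is a finite union of torsion translates of subtori \cite{Wan}.

If $\mathcal V$ were infinite, it would contain $\{\tau\, t^{\xi}\mid t\in\CC^*\}$ for a torsion character $\tau$ and a non-zero integral class $\xi$. The pullback of $\xi$ to the finite covering defined by $\tau$ would then have a non-zero Novikov Betti number, a contradiction. So $\mathcal V$ is finite, and $\HH_*(\overline M;\QQ)$ is finite-dimensional by Dwyer--Fried \cite{DF}.
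\end{proof}

\end{document}
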